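\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\calH}{\mathcal{H}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}

\title{The number of maximal clique-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $K_{r+1}$-free graph is maximal if adding any new edge creates a $K_{r+1}$. Answering a question of Erd\H{o}s, Balogh and Pet\v{r}\'{\i}\v{c}kov\'a showed that there are $2^{n^2/8+o(n^2)}$ maximal triangle-free graphs on $n$ vertices, and they raised the same problem for larger cliques. The known bounds on the exponent differ by a factor of nearly two. We solve the problem asymptotically in $r$: as $n\to\infty$, the exponent is
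$$
\Big(1-\frac1r-r^{-2+o_r(1)}\Big)\binom n2 .
$$
The bounds on the third term differ by a factor $O(\log r)$. Thus, in contrast to the case of triangles, maximality costs only a vanishing fraction of the exponent when $r$ is large.

We also show that the previous best construction is not optimal for any $r\geq3$, and we describe the approximate structure of almost all maximal $K_{r+1}$-free graphs. The proofs reduce enumeration to a product-extremal problem, as does the approach of Mubayi and Terry to locally sparse multigraphs.
\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$, and let $e(G)$ be the number of edges of a graph $G$. We use $\log$ for the logarithm to base $2$ and $\ln$ for the natural logarithm.

\begin{definition}
Given $r\geq2$, a $K_{r+1}$-free graph is \emph{maximal} if joining any two non-adjacent vertices creates a copy of $K_{r+1}$. Let $M(n,r)$ be the set of maximal $K_{r+1}$-free graphs with vertex set $[n]$.
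\end{definition}

This paper concerns the size of $M(n,r)$, and the structure of its typical members, when $r$ is fixed and $n$ is large.

\begin{definition}
Given $r\geq 2$, set
$$
c^-(r)=\liminf_{n\to\infty}\frac{\log|M(n,r)|}{\binom n2}\qquad\hbox{and}\qquad c^+(r)=\limsup_{n\to\infty}\frac{\log|M(n,r)|}{\binom n2}.
$$
\end{definition}

Erd\H{o}s, Kleitman and Rothschild \cite{EKR} proved that there are $2^{(1-1/r+o(1))\binom n2}$ graphs on $[n]$ with no $K_{r+1}$, so $c^+(r)\leq 1-1/r$. Most of these graphs are far from maximal, and Erd\H{o}s asked for the number of maximal triangle-free graphs. His question was answered by Balogh and Pet\v{r}\'{\i}\v{c}kov\'a \cite{BP}, and the typical structure was then found by Balogh, Liu, Pet\v{r}\'{\i}\v{c}kov\'a and Sharifzadeh \cite{BLPS}. Both papers leave the problem for larger cliques open. To our knowledge, the best previous bounds are the following.

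\begin{theorem}[\cite{BP}]\label{known}
We have $c^-(2)=c^+(2)=1/4$. For every $r\geq3$,
$$
\frac12\Big(1-\frac1r\Big)\leq c^-(r)\leq c^+(r)<1-\frac1r .
$$
\end{theorem}

The lower bound comes from a construction which \cite{BP} attributes to a discussion with Alon and \L uczak. It is sharp for $r=2$, where maximality halves the exponent. We show that it is sharp for no other $r$, and that for large $r$ the truth is at the opposite end of the range:
\begin{equation}\label{headline}
1-\frac1r-\frac{(2+o(1))\log r}{r^2}\leq c^-(r)\leq c^+(r)\leq 1-\frac1r-\frac{1-o(1)}{r^2}.
\end{equation}
This determines $\log|M(n,r)|$ up to a factor $1+O(r^{-2}\log r)$. We do not find the exact exponent for any individual $r\geq3$, we do not prove that $c^-(r)=c^+(r)$, and we do not know whether the logarithm in (\ref{headline}) is necessary.

Our approach has parallels with the work of Mubayi and Terry \cite{MT,MT415} on multigraphs in which every $s$ vertices span at most $q$ edges. They use hypergraph containers to show that the number of such multigraphs is governed by the largest possible \emph{product} of the numbers of independent choices at the pairs of vertices. They bound this product with the AM-GM inequality, and they deduce typical structure from the near-extremal cases. For maximal graphs, the choices at single pairs cannot be independent, since no member of $M(n,r)$ contains another. We therefore attach the factors of the product to blocks of pairs. The main new point is that $o(n)$ extra vertices suffice to impose a prescribed system of constraints on each of $\Theta(n^2)$ blocks separately.

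The combination of containers with bounds on maximal independent sets goes back to \cite{BP}, where the bound of Hujter and Tuza \cite{HT} is used. Our upper bound for the product is a biased form of the coding argument of Paturi, Pudl\'ak and Zane \cite{PPZ}.

\section{Main Results}

A set of vertices in a hypergraph $\calH$ is \emph{independent} if it contains no edge. Edges are always non-empty. Let $P(\calH)$ be the number of maximal independent sets of $\calH$. If $\calH$ is a disjoint union of blocks $\calH_1,\ldots,\calH_m$, then $P(\calH)=\prod_iP(\calH_i)$. So the best product that can be built from a class of blocks is measured by the supremum of $\log P(\calH)/|V(\calH)|$ over that class. We need two classes.

\begin{definition}
Given $k\geq2$, let $\mu(k)$ be the supremum of $\log P(\calH)/|V(\calH)|$ over all finite hypergraphs $\calH$ whose edges have size at most $k$.
\end{definition}

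Let $K_s(t)$ be the complete $s$-partite graph with parts $\{i\}\times[t]$, $i\in[s]$. We identify $T=(T_1,\ldots,T_s)\in[t]^s$ with the \emph{transversal} $\{(i,T_i):i\in[s]\}$, which spans a clique in $K_s(t)$.

\begin{definition}
Suppose $s\geq3$, $t\geq1$ and $\calT\subseteq[t]^s$. A spanning subgraph of $K_s(t)$ is \emph{$\calT$-free} if no $T\in\calT$ spans a clique in it. Let $P(\calT)$ be the number of $\calT$-free spanning subgraphs of $K_s(t)$ that are maximal under inclusion, and set
$$
\nu(s)=\sup\Big\{\frac{\log P(\calT)}{\binom s2t^2}: t\geq1,\ \calT\subseteq[t]^s\Big\}.
$$
\end{definition}

Note that $P(\calT)=P(\calH)$ for a $\binom s2$-uniform hypergraph $\calH$ whose vertices are the edges of $K_s(t)$. Hence $\nu(s)\leq\mu(\binom s2)\leq1$. Our first result places the enumeration problem between these two product problems.

\begin{theorem}\label{reduction}
Let $r$ be an integer.
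\begin{enumerate}[(a)]
\item If $r\geq2$, then $c^+(r)\leq\big(1-\frac1r\big)\mu\big(\binom{r+1}2\big)$.
\item If $r\geq5$, then $c^-(r)\geq\big(1-\frac1{r-2}\big)\nu(r-2)$.
\end{enumerate}
\end{theorem}

Theorem \ref{reduction} is proved in Section \ref{redsection}. The remaining results are divided according to the size of $r$.

\subsection{The case of large $r$}

\begin{theorem}\label{extremal}
The following hold.
\begin{enumerate}[(a)]
\item If $k\geq2$, then $\mu(k)\leq1-\frac1{2k}$.
\item If $s\geq3$ and $k=\binom s2$, then $\nu(s)\geq1-\frac{\log(e(k+1))}{2k}$.
\end{enumerate}
\end{theorem}

Finding $\mu(k)$ is the hypergraph version of the problem of Moon and Moser \cite{MM}; see \cite{LT} for $k=3$. The classical examples are disjoint unions of complete $k$-uniform hypergraphs, and they give $\mu(k)\geq1-O(k^{-1}\log k)$. These examples are of no use to us, because each of our constraints must be the edge set of a clique. Theorem \ref{extremal}(b) shows that the same order is reached under this restriction.

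\subsection{The case of small $r$}

The next theorem comes from a separate, explicit product construction. It improves the lower bound in Theorem \ref{known} for every clique other than the triangle.

\begin{theorem}\label{small}
For every $r\geq3$,
$$
c^-(r)\geq\frac12\Big(1-\frac1r\Big)+\frac{0.13+0.38(r-3)}{r^2}.
$$
\end{theorem}

\subsection{Enumeration and structure of most maximal $K_{r+1}$-free graphs}

Given $r\geq5$, set
$$
\Delta(r)=\frac{2}{r(r-2)}+\frac{2\log(r-2)+1}{(r-2)^2}=\frac{(2+o(1))\log r}{r^2}.
$$
Theorems \ref{reduction} and \ref{extremal} together give our main result, which implies (\ref{headline}).

\begin{theorem}\label{main}
For every $r\geq5$,
$$
1-\frac1r-\Delta(r)\leq c^-(r)\leq c^+(r)\leq1-\frac1r-\frac{r-1}{r^2(r+1)}.
$$
The upper bound holds for all $r\geq2$.
\end{theorem}

For example, if $r$ is large and $r'=r-\lceil3\log r\rceil$, then for large $n$ the maximal $K_{r+1}$-free graphs on $[n]$ outnumber all the $K_{r'+1}$-free graphs on $[n]$.

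Our last theorem says that, for large $r$, a typical maximal $K_{r+1}$-free graph is nearly $r$-partite and has only about half as many edges as the Tur\'an graph.

\begin{theorem}\label{structure}
Let $r\geq5$ and $\Delta=\Delta(r)$, and let $n$ be sufficiently large. Then all but a fraction $2^{-\Delta\binom n2/2}$ of the graphs $G\in M(n,r)$ have both of the following properties.
\begin{enumerate}[(i)]
\item $G$ can be made $r$-partite by deleting at most $3\Delta\binom n2$ edges.
\item $\big|e(G)-\frac12\big(1-\frac1r\big)\binom n2\big|\leq\big(\sqrt\Delta+\Delta\big)\binom n2$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorems \ref{main} and \ref{structure}}

Here we derive Theorems \ref{main} and \ref{structure} from Theorems \ref{reduction} and \ref{extremal}.

\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
By Theorems \ref{reduction}(a) and \ref{extremal}(a),
$$
c^+(r)\leq\Big(1-\frac1r\Big)\Big(1-\frac1{r(r+1)}\Big)=1-\frac1r-\frac{r-1}{r^2(r+1)}.
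$$
For the lower bound, set $s=r-2$ and $k=\binom s2$. Then $(1-1/s)/(2k)=1/s^2$ and $e(k+1)\leq es^2/2<2s^2$. So Theorems \ref{reduction}(b) and \ref{extremal}(b) give
$$
c^-(r)\geq1-\frac1s-\frac{\log(e(k+1))}{s^2}\geq1-\frac1s-\frac{2\log s+1}{s^2}=1-\frac1r-\Delta(r).
$$
\qed

\medskip
We will use two published results. The first is the container theorem for $K_{r+1}$-free graphs, combined with the graph removal lemma \cite{EFR}.

\begin{theorem}[Balogh--Morris--Samotij \cite{BMS}, Saxton--Thomason \cite{ST}]\label{containers}
For all $r\geq2$ and $\epsilon>0$, and all sufficiently large $n$, there is a family $\calC$ of graphs on $[n]$ such that
\begin{enumerate}[(i)]
\item every $K_{r+1}$-free graph on $[n]$ is a subgraph of some $C\in\calC$,
\item every $C\in\calC$ can be made $K_{r+1}$-free by deleting at most $\epsilon\binom n2$ edges, and
\item $\log|\calC|\leq\epsilon\binom n2$.
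\end{enumerate}
\end{theorem}

Let $t_r(n)$ be the number of edges of the $r$-partite Tur\'an graph on $n$ vertices. For large $n$ we have $t_r(n)\leq(1-1/r+\epsilon)\binom n2$. So (ii) and Tur\'an's theorem imply
\begin{equation}\label{contsize}
e(C)\leq\Big(1-\frac1r+2\epsilon\Big)\binom n2\qquad\hbox{for all }C\in\calC.
\end{equation}

\begin{theorem}[F\"uredi \cite{Fu}]\label{furedi}
A $K_{r+1}$-free graph with $n$ vertices and $t_r(n)-u$ edges can be made $r$-partite by deleting at most $u$ edges.
\end{theorem}

\noindent{\bf Proof of Theorem \ref{structure}.}
Set $m=\binom n2$ and $\epsilon=\Delta/10$, and let $\calC$ be given by Theorem \ref{containers}. By Theorem \ref{main}, for large $n$,
\begin{equation}\label{total}
|M(n,r)|\geq2^{(1-1/r-\Delta-\epsilon)m}.
\end{equation}
For each $G\in M(n,r)$ fix some $C_G\in\calC$ containing $G$. Call $G$ \emph{exceptional} if
$$
e(C_G)<(1-1/r-2\Delta)m\qquad\hbox{or}\qquad|e(G)-e(C_G)/2|>\sqrt\Delta\,m .
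$$
At most $2^{(1-1/r-2\Delta+\epsilon)m}$ graphs satisfy the first condition. By Hoeffding's inequality and $e(C)\leq m$, a given $C\in\calC$ has at most $2^{e(C)+1}e^{-2\Delta m}$ spanning subgraphs $G$ with $|e(G)-e(C)/2|>\sqrt\Delta\,m$. By (\ref{contsize}), at most $2^{1+(1-1/r-2\Delta+3\epsilon)m}$ graphs therefore satisfy the second condition. For large $n$ there are thus at most $2^{(1-1/r-2\Delta+4\epsilon)m}$ exceptional graphs. By (\ref{total}), their proportion in $M(n,r)$ is at most $2^{-(\Delta-5\epsilon)m}=2^{-\Delta m/2}$.

Suppose $G$ is not exceptional. Then $|e(C_G)-(1-1/r)m|\leq2\Delta m$ by (\ref{contsize}), and (ii) follows. Deleting at most $\epsilon m$ edges from $C_G$ leaves a $K_{r+1}$-free graph with at least $t_r(n)-(2\Delta+2\epsilon)m$ edges. By Theorem \ref{furedi}, $C_G$ can be made $r$-partite by deleting at most $(2\Delta+3\epsilon)m\leq3\Delta m$ edges in all. The same is true of its subgraph $G$, which proves (i).
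\qed

\section{Proof of Theorem \ref{reduction}}\label{redsection}

\noindent{\bf Proof of Theorem \ref{reduction}(a).}
Fix $\epsilon>0$, set $k=\binom{r+1}2$, and let $\calC$ be given by Theorem \ref{containers}. For $C\in\calC$, let $\calH_C$ be the $k$-uniform hypergraph on $E(C)$ whose edges are the edge sets of the copies of $K_{r+1}$ in $C$. If $G\in M(n,r)$ is a subgraph of $C$, then $E(G)$ is a maximal independent set of $\calH_C$. Hence, by (\ref{contsize}),
$$
|M(n,r)|\leq\sum_{C\in\calC}P(\calH_C)\leq\sum_{C\in\calC}2^{\mu(k)e(C)}\leq2^{(\epsilon+\mu(k)(1-1/r+2\epsilon))\binom n2}.
$$
Letting $n\to\infty$ and then $\epsilon\to0$ finishes the proof.
\qed

\medskip
For lower bounds it is enough to arrange maximality on a fixed set of pairs.

\begin{fact}\label{extend}
Let $W$ be a set of at most $n$ vertices, and let $D$ be a set of pairs from $W$. Suppose $\calG$ is a family of $K_{r+1}$-free graphs on $W$ such that
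\begin{enumerate}[(i)]
\item the sets $E(G)\cap D$, for $G\in\calG$, are distinct, and
\item for every $G\in\calG$, adding any pair of $D\setminus E(G)$ to $G$ creates a $K_{r+1}$.
\end{enumerate}
Then $|M(n,r)|\geq|\calG|$.
\end{fact}

\begin{proof}
We may assume $W\subseteq[n]$. Extend each $G\in\calG$ to some $G^*\in M(n,r)$. By (ii), $E(G^*)\cap D=E(G)\cap D$. So the graphs $G^*$ are distinct by (i).
\end{proof}

\noindent{\bf Proof of Theorem \ref{reduction}(b).}
Set $s=r-2$, and fix $t\geq1$ and $\calT\subseteq[t]^s$. Given a large $n$, let $q$ be the largest integer with
$$
q\equiv1\pmod{s!}\qquad\hbox{and}\qquad stq^3+3|\calT|q^2\leq n .
$$
Then $stq^3=(1-o(1))n$, and $i-j$ is invertible in $\Z_q$ for all distinct $i,j\in[s]$. We build graphs on $W=V\cup Z$, where
$$
V=[s]\times[t]\times\Z_q^3\qquad\hbox{and}\qquad Z=\calT\times[3]\times\Z_q\times\Z_q .
$$
Note that $|W|\leq n$. Let $V_i$ be the set of vertices of $V$ with first coordinate $i$, and let $D$ be the set of pairs with ends in two different sets $V_i$.

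For $\alpha,\beta\in\Z_q^3$, define the \emph{block}
$$
B_{\alpha,\beta}=\{(i,u,\alpha+i\beta):i\in[s],\ u\in[t]\}.
$$
We identify each block with the vertex set of $K_s(t)$ by forgetting the last coordinate. If $i\neq j$, the equations $\alpha+i\beta=\gamma$ and $\alpha+j\beta=\gamma'$ have a unique solution $(\alpha,\beta)$. So every pair of $D$ lies in exactly one of the $q^6$ blocks. Let $\calG$ be the family of graphs on $W$ constructed as follows.
\begin{enumerate}[$\bullet$]
\item On each block, place an arbitrary maximal $\calT$-free subgraph of $K_s(t)$. There are no other edges inside $V$.
\item Join $(T,l,a,b)\in Z$ to $(i,u,\gamma)\in V$ if and only if $u=T_i$ and $\gamma_l=a+ib$.
\item Join $(T,l,a,b)\in Z$ to $(T',l',a',b')\in Z$ if and only if $T=T'$ and $l\neq l'$.
\end{enumerate}
Only the first step involves any choice, and the choices on different blocks are independent. Hence $|\calG|=P(\calT)^{q^6}$, and $\calG$ satisfies Fact \ref{extend}(i).

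Fix $G\in\calG$. The graph $G[Z]$ has no $K_4$, and its triangles are exactly the sets
$$
Z(T,\alpha,\beta)=\{(T,l,\alpha_l,\beta_l):l\in[3]\},\qquad T\in\calT,\quad\alpha,\beta\in\Z_q^3 .
$$
A vertex $(i,u,\gamma)$ is adjacent to all of $Z(T,\alpha,\beta)$ if and only if $u=T_i$ and $\gamma=\alpha+i\beta$. In other words,
\begin{equation}\label{address}
\hbox{the common neighborhood of $Z(T,\alpha,\beta)$ in $V$ is the copy of $T$ in $B_{\alpha,\beta}$.}
\end{equation}

A clique of $G$ has at most $s$ vertices in $V$, since each $V_i$ is independent, and at most $3$ vertices in $Z$. So a clique on $r+1=s+3$ vertices would consist of a triangle $Z(T,\alpha,\beta)$ and $s$ vertices of $V$. By (\ref{address}), the copy of $T$ in $B_{\alpha,\beta}$ would then span a clique. This is impossible, because the graph on that block is $\calT$-free. Thus $G$ is $K_{r+1}$-free.

Now let $f\in D\setminus E(G)$, and let $B_{\alpha,\beta}$ be the block containing $f$. The graph on this block is maximal $\calT$-free, so after $f$ is added, the copy of some $T\in\calT$ in $B_{\alpha,\beta}$ spans a clique. By (\ref{address}), this clique and $Z(T,\alpha,\beta)$ together form a $K_{r+1}$. So Fact \ref{extend}(ii) holds, and
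$$
\log|M(n,r)|\geq q^6\log P(\calT)=(1-o(1))\frac{n^2\log P(\calT)}{s^2t^2}=(1-o(1))\Big(1-\frac1s\Big)\frac{\log P(\calT)}{\binom s2t^2}\binom n2 .
$$
Taking the supremum over $t$ and $\calT$ gives $c^-(r)\geq(1-1/s)\nu(s)$.
\qed

\section{Extremal Results}

This section contains the proof of Theorem \ref{extremal}. We start with the numerical estimate needed for part (a).

\begin{fact}\label{numeric}
If $k\geq2$ and $p=2^{-1+1/(2k)}$, then $(1-p)^{1-1/k}\geq p$.
\end{fact}

\begin{proof}
Set $a=\frac{\ln2}{2k}$ and $b=\frac{\ln2}{2k-2}$. Then $p=e^a/2$ and $p^{k/(k-1)}=e^{-b}/2$, so we must show that $e^a+e^{-b}\leq2$. Since $a\leq b\leq2a$, we have $a^2+b^2/2\leq2ab$. Also $b-a=2ab/\ln2\geq2ab$. Therefore
$$
e^a+e^{-b}\leq(1+a+a^2)+(1-b+b^2/2)\leq2 .\qedhere
$$
\end{proof}

\noindent{\bf Proof of Theorem \ref{extremal}(a).}
Let $\calH$ have $N$ vertices and edges of size at most $k$, and let $p$ be as in Fact \ref{numeric}. Choose a uniformly random ordering $\sigma$ of $V(\calH)$, and build a set by examining the vertices in this order. If adding the current vertex would complete an edge, call it \emph{blocked} and discard it. Otherwise, add it with probability $p$.

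Fix a maximal independent set $I$. Given $\sigma$, let $u_\sigma$ be the number of vertices outside $I$ that are not blocked when all the earlier decisions agree with $I$. No vertex of $I$ is blocked in such a run. So, given $\sigma$, the output is $I$ with probability $p^{|I|}(1-p)^{u_\sigma}$.

By maximality, each $v\notin I$ lies in an edge contained in $I\cup\{v\}$. With probability at least $1/k$, the vertex $v$ comes last in that edge, and then it is blocked. Hence $\mathbb E u_\sigma\leq(1-1/k)(N-|I|)$. By the AM-GM inequality and Fact \ref{numeric}, the output is $I$ with probability
$$
\mathbb E\big[p^{|I|}(1-p)^{u_\sigma}\big]\geq p^{|I|}(1-p)^{\mathbb Eu_\sigma}\geq p^{|I|}(1-p)^{(1-1/k)(N-|I|)}\geq p^N .
$$
These events are disjoint for different $I$, so $P(\calH)\leq p^{-N}=2^{(1-1/(2k))N}$.
\qed

\medskip
For part (b) we choose the family $\calT$ at random. Fix $s\geq3$ and $k=\binom s2$. For the rest of this section, $o(1)$ refers to $t\to\infty$ and is uniform in all other choices. Let $F$ be a spanning subgraph of $K_s(t)$. Write $\kappa(F)$ for the number of transversals that span a clique in $F$. For an edge $f$ of $K_s(t)$, write $d_F(f)$ for the number of transversals containing $f$ whose other $k-1$ pairs are all edges of $F$.

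\begin{claim}\label{typical}
There is a family $\mathcal F$ of $(1-o(1))2^{kt^2}$ spanning subgraphs of $K_s(t)$ such that, for every $F\in\mathcal F$ and every edge $f$ of $K_s(t)$,
$$
e(F)=\Big(\frac12+o(1)\Big)kt^2,\qquad d_F(f)=(1+o(1))2^{1-k}t^{s-2},\qquad\kappa(F)=(1+o(1))2^{-k}t^s .
$$
\end{claim}

\begin{proof}
Let $\mathcal F$ consist of those $F$ with the following property: for each $1\leq j\leq s-1$, any $j$ vertices have $2^{-j}t\pm t^{2/3}$ common neighbors in each part that contains none of them. By Chernoff's inequality and a union bound over $O(t^{s-1})$ choices, a uniformly random $F$ lies in $\mathcal F$ with probability $1-o(1)$.

Let $F\in\mathcal F$. The case $j=1$ gives the estimate for $e(F)$. Choosing the vertices of a transversal one at a time gives
$$
d_F(f)=(1+o(1))\prod_{j=2}^{s-1}2^{-j}t\qquad\hbox{and}\qquad\kappa(F)=(1+o(1))\,t\prod_{j=1}^{s-1}2^{-j}t .
$$
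The claim follows, since $\sum_{j=1}^{s-1}j=k$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{extremal}(b).}
Set
$$
\lambda=\ln(k+1)\qquad\hbox{and}\qquad\theta=\lambda2^{k-1}t^{2-s}.
$$
Since $s\geq3$, we have $\theta\to0$ as $t\to\infty$. Form $\calT$ by including each transversal independently with probability $\theta$.

Fix $F\in\mathcal F$. This graph is maximal $\calT$-free if and only if both of the following hold.
\begin{enumerate}[$\bullet$]
\item $\calT$ contains none of the transversals counted by $\kappa(F)$.
\item For every $f\in E(K_s(t))\setminus E(F)$, the family $\calT$ contains at least one of the transversals counted by $d_F(f)$.
\end{enumerate}
The transversals in the first condition have no pair missing from $F$. Those belonging to $f$ in the second have $f$ as their only missing pair. So the sets of transversals involved are pairwise disjoint, and the corresponding events are independent. Thus $F$ is maximal $\calT$-free with probability exactly
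\begin{equation}\label{product}
(1-\theta)^{\kappa(F)}\prod_{f\in E(K_s(t))\setminus E(F)}\Big(1-(1-\theta)^{d_F(f)}\Big).
\end{equation}
By Claim \ref{typical}, $\theta\kappa(F)=(\lambda/2+o(1))t^2$ and $\theta d_F(f)=\lambda+o(1)$, and the product has $(1/2+o(1))kt^2$ factors. Each factor equals $1-e^{-\lambda}+o(1)=\frac k{k+1}+o(1)$. So the natural logarithm of (\ref{product}) is
$$
-\Big(\frac\lambda2+\frac k2\ln\Big(1+\frac1k\Big)+o(1)\Big)t^2\geq-\Big(\frac{\lambda+1}2+o(1)\Big)t^2 .
$$
Summing over $F\in\mathcal F$, we obtain
$$
\log\mathbb E\,P(\calT)\geq kt^2-\Big(\frac{\log(e(k+1))}2+o(1)\Big)t^2 .
$$
Some $\calT$ has $P(\calT)\geq\mathbb E\,P(\calT)$. Dividing by $kt^2$ and letting $t\to\infty$ gives the stated bound on $\nu(s)$.
\qed

\section{A Construction for Small $r$}

It remains to prove Theorem \ref{small}. The construction behind Theorem \ref{known} has $r$ parts, with a perfect matching in all but one of them. We replace two of the matchings by triangle factors and change the rules between the parts.

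Fix $r\geq3$ and a positive integer $q$. Set $t_1=t_2=3$, $t_3=1$, and $t_i=2$ for $4\leq i\leq r$. Let $V_1,\ldots,V_r$ be disjoint sets of size $6q$, where $V_i$ is a copy of $[t_i]\times[6q/t_i]$. A \emph{cell} of $V_i$ is a set $[t_i]\times\{y\}$, and the \emph{position} of a vertex is its first coordinate.

Let $i<j$, and let $X\subseteq V_i$ and $Y\subseteq V_j$ be cells. A bipartite graph between $X$ and $Y$ \emph{contains the type $(a,b)$} if some $a$ vertices of $X$ are completely joined to some $b$ vertices of $Y$. It is \emph{admissible} if it contains none of the types forbidden for $(i,j)$ in the table below.
$$
\begin{array}{l|l|c|c}
(i,j)&\hbox{forbidden types}&t_it_j&p_{ij}\\ \hline
(1,2)&(2,1),\ (1,3)&9&24\\
(1,3)&(3,1)&3&3\\
(2,3)&(2,1)&3&3\\
(1,j),\ (2,j)\hbox{ with }j\geq4&(2,2)&6&12\\
(3,j)\hbox{ with }j\geq4&(1,2)&2&2\\
4\leq i<j&(2,2)&4&4
\end{array}
$$

\begin{claim}\label{counts}
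There are at least $p_{ij}$ maximal admissible graphs between a cell $X\subseteq V_i$ and a cell $Y\subseteq V_j$.
\end{claim}

\begin{proof}
In the first row, take the graph of any non-constant function from $Y$ to $X$. There are $27-3=24$ of these, and any further edge creates the type $(2,1)$. In the fourth row, join one vertex of $X$ to both vertices of $Y$, and join each of the other two to exactly one. There are $3\cdot2^2=12$ such graphs, and any further edge creates the type $(2,2)$. In the second, third, fifth and sixth rows, take all the graphs with exactly $2$, $1$, $1$ and $3$ edges, respectively.
\end{proof}

Let $\calG_0$ be the family of graphs on $V_1\cup\cdots\cup V_r$ in which every cell is a clique, there are no other edges inside the parts, and any two cells in different parts span a maximal admissible graph between them.

\begin{claim}\label{free}
Every $G\in\calG_0$ is $K_{r+1}$-free.
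\end{claim}

\begin{proof}
Let $Q$ be a clique of $G$, and set $a_i=|Q\cap V_i|$. Each $Q\cap V_i$ lies in a single cell, so $a_3\leq1$. For any two parts other than $V_3$, the type $(2,2)$ or the type $(2,1)$ is forbidden. Hence at most one $a_i$ exceeds $1$. If none does, then $|Q|\leq r$. Otherwise, the table gives the following.
\begin{enumerate}[$\bullet$]
\item If $a_1=2$, then $a_2=0$. If $a_1=3$, then $a_2=a_3=0$.
\item If $a_2=2$, then $a_3=0$. If $a_2=3$, then $a_1=a_3=0$.
\item If $a_j=2$ for some $j\geq4$, then $a_3=0$.
\end{enumerate}
In every case $|Q|\leq r$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{small}.}
We add the same bounded set of new vertices to every $G\in\calG_0$. Consider each pair $i<j$, each type $(a,b)$ forbidden for $(i,j)$, and each choice of $A\subseteq[t_i]$ and $B\subseteq[t_j]$ with $|A|=a$ and $|B|=b$. For these data, add a new clique on $r+1-a-b$ vertices; this number is non-negative, since $a+b\leq4$. Join the clique completely to the vertices of $V_i$ with position in $A$ and to the vertices of $V_j$ with position in $B$. The new cliques are disjoint, and there are no edges between them. Call the resulting family $\calG$.

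A clique that meets one of the new cliques has at most $a$ vertices in $V_i$ and at most $b$ in $V_j$, and its remaining vertices lie in that new clique. It cannot have both $a$ vertices in $V_i$ and $b$ in $V_j$, since the type $(a,b)$ is forbidden. So it has at most $r$ vertices. With Claim \ref{free}, this shows that every graph in $\calG$ is $K_{r+1}$-free.

Adding a missing pair between two parts creates a forbidden type $(a,b)$ between two cells. The $a+b$ vertices involved form a clique, and together with the corresponding new clique they form a $K_{r+1}$. So Fact \ref{extend} applies, with $D$ the set of pairs between different parts.

Given $n$, choose $q$ as large as possible so that these graphs have at most $n$ vertices. Then $6qr=n-O(1)$. There are $(6q)^2/(t_it_j)$ pairs of cells between $V_i$ and $V_j$, so Claim \ref{counts} gives
$$
|M(n,r)|\geq\prod_{i<j}p_{ij}^{(6q)^2/(t_it_j)},\qquad\hbox{and hence}\qquad c^-(r)\geq\frac2{r^2}\sum_{i<j}\frac{\log p_{ij}}{t_it_j}.
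$$
The terms from the last two rows of the table equal $1/2$. The three terms from the first three rows sum to $\frac19\log24+\frac23\log3>\frac32+0.065$. Each of the $2(r-3)$ terms from the fourth row equals $\frac16\log12>\frac12+0.095$. Therefore
$$
c^-(r)\geq\frac2{r^2}\Big(\frac12\binom r2+0.065+0.19(r-3)\Big)=\frac12\Big(1-\frac1r\Big)+\frac{0.13+0.38(r-3)}{r^2}.
$$
\qed

\end{document}
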